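\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\cB{\mathcal{B}}
\newcommand\cE{\mathcal{E}}
\newcommand\cM{\mathcal{M}}
\newcommand\fA{\mathfrak{A}}
\newcommand\inpr[2]{\langle{#1,#2}\rangle}
\newcommand{\HS}{\mathrm{H.S.}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Toeplitz CAR flows and factorizable vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Izumi and Srinivasan proved that a Toeplitz CAR flow is of type I or of type III according to whether or not its symbol
is a square integrable perturbation of a constant, and that these flows include uncountably many cocycle conjugacy classes of type III.
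We give a short proof of both theorems.
It is based on a necessary and sufficient condition for the existence of a vector that factorizes along a given sequence of intervals,
which we obtain from a variance estimate for quadratic elements of the CAR algebra.
\end{abstract}

\maketitle

\section{Introduction}
By Wigner's theorem, a continuous one-parameter group of automorphisms of $B(H)$ is implemented by a unitary group.
For an $E_0$-semigroup, the counterpart of such a group is an intertwining semigroup of isometries, called a unit.
R. T. Powers \cite{Po} found the first $E_0$-semigroup without units, that is, of type III, by letting the shift act in a quasi-free representation of the CAR algebra.
W. Arveson \cite[Chapter 13]{Arv} described the scope of this construction in terms of a matrix-valued symbol $\Phi$, and refined Powers' type III criterion.
The resulting semigroups $\alpha^\Phi$ are known as Toeplitz CAR flows.
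B. Tsirelson \cite{T} obtained a continuum of type III examples by a different, probabilistic, construction.
We refer to \cite{I} for a survey.

M. Izumi and R. Srinivasan \cite{IS} established two main results about Toeplitz CAR flows.
The first is that $\alpha^\Phi$ is of type I if $\Phi$ differs from a constant projection by a square integrable function, and of type III otherwise.
The second is that an explicit one-parameter family of symbols, containing that of Powers, gives pairwise non cocycle conjugate flows of type III.
They proved these results by separate arguments.
The first uses the automorphism groups of type I product systems and V. Liebscher's isomorphism criterion \cite{L}.
The second uses the theory of type I factorizations of H. Araki and E. J. Woods \cite{AW}, infinite tensor products, and Besov spaces.
Both use twisted duality and the quasi-equivalence criteria for quasi-free states.

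The purpose of this paper is to prove the two results in full (Theorems \ref{dichotomy} and \ref{uncountable}) without any of these tools.
To a symbol we attach the function
$$D_\Phi(t)=\frac{1}{2\pi^2}\int_{\R^2}\|\Phi(p)-\Phi(q)\|_\HS^2\frac{\sin^2(t(p-q)/2)}{(p-q)^2}dpdq.$$
Theorem \ref{criterion} says that the product system of $\alpha^\Phi$ has a vector factorizing along consecutive intervals of summable lengths $t_1,t_2,\ldots$
if and only if $\sum_nD_\Phi(t_n)<\infty$.
A unit factorizes along every such sequence, and this yields the type III criterion.
The examples are told apart by the order of $D_\Phi(t)$ as $t\to0$.

The idea of testing a product system on such a sequence of intervals is due to Izumi and Srinivasan, and so is the sufficiency of the above condition \cite[Theorem 4.1,(i)]{IS}.
Their necessary condition is a weaker one.
Much of the work in their proof goes into the parity of factorizable vectors and the signs attached to disconnected sets.
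We avoid both problems.
For sufficiency, we use only even projections.
For necessity, we observe that a small gauge rotation, applied on any finite union of the intervals, has expectation bounded away from zero in a factorizable vector.
Lemma \ref{variance} converts this into a Hilbert--Schmidt bound.
That lemma is a quantitative relative of the necessity half of the Shale--Stinespring theorem \cite{SS},
and its proof adapts the familiar device of separating states by an observable with large mean and small variance.

Apart from the construction of the flows, we use only Wigner's theorem and the basic facts on product systems recalled in Subsection \ref{product systems}.
No result of \cite{IS} is assumed.

\section{Preliminaries}
Inner products are linear in the first variable.
We write $\|X\|_\HS=\tr(X^*X)^{1/2}$ for operators and for matrices.
A vector of norm one is called normalized.

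\subsection{$E_0$-semigroups and product systems}\label{product systems}
Let $\alpha$ be an $E_0$-semigroup of a type I factor $\cM$ with separable predual.
Its product system consists of the Hilbert spaces
$$\cE(t)=\{T\in\cM;\ \alpha_t(X)T=TX,\ \forall X\in\cM\},\qquad \inpr{T}{T'}1={T'}^*T,$$
with the Borel structure coming from the weak operator topology.
Multiplication identifies $\cE(s)\otimes\cE(t)$ with $\cE(s+t)$.
Left multiplication identifies $\cB_t:=\cM\cap\alpha_t(\cM)'$ with $B(\cE(t))$, and for $X\in\cB_s$ and $Y\in\cB_t$, the element $X\alpha_s(Y)$ acts as $X\otimes Y$.
A unit is a measurable section $0\neq V_t\in\cE(t)$ with $V_sV_t=V_{s+t}$.
We say that $\alpha$ is spatial if it has a unit, and of type III otherwise.
It is of type I$_N$ if the units generate $\cE$ and the index is $N$. These are all properties of the product system.

We need three standard facts (see \cite{Ar} and \cite[Chapters 2 and 3]{Arv}).
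\begin{itemize}
\item[(a)] Cocycle conjugate $E_0$-semigroups have isomorphic product systems.
\item[(b)] A product system with one-dimensional fibers has a unit consisting of normalized vectors. Equivalently, every Borel multiplier of $(0,\infty)$ is trivial.
\item[(c)] The CAR flow of rank $N$, which is conjugate to the CCR flow of rank $N$ by \cite{PR}, is of type I$_N$.
\end{itemize}

\begin{definition}
A \textit{partition} is a sequence $\tau=\{t_n\}_{n=1}^\infty$ of positive numbers with finite sum $s$.
We set $s_0=0$, $s_n=t_1+\cdots+t_n$, and $I_n=(s_{n-1},s_n)$.
A non-zero vector $\xi\in\cE(s)$ is \textit{$\tau$-factorizable} if for every $m$ it can be written as
\begin{equation}\label{factor}
\xi=\xi_1\xi_2\cdots\xi_m\eta,\qquad \xi_n\in\cE(t_n),\quad \eta\in\cE(s-s_m).
\end{equation}
\end{definition}

By (a), the existence of a $\tau$-factorizable vector is a cocycle conjugacy invariant for each fixed $\tau$.

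\subsection{Toeplitz CAR flows}
The CAR algebra $\fA(K)$ over a Hilbert space $K$ is generated by elements $a(f)$, linear in $f\in K$, with
$$a(f)a(g)+a(g)a(f)=0,\qquad a(f)a(g)^*+a(g)^*a(f)=\inpr{f}{g}1.$$
A polynomial means an element of the $*$-algebra that they generate.
The quasi-free state of a positive contraction $A\in B(K)$ is given by
$$\omega_A(a(f_n)\cdots a(f_1)a(g_1)^*\cdots a(g_m)^*)=\delta_{n,m}\det(\inpr{Af_i}{g_j}).$$
In particular,
\begin{equation}\label{four}
\omega_A(a(f)a(g)^*a(f')a(g')^*)=\inpr{Af}{g}\inpr{Af'}{g'}+\inpr{Af}{g'}\inpr{(1-A)f'}{g}.
\end{equation}

For $I\subset\R$, let $P_I$ be the projection of $L^2(\R,\C^N)$ onto $K_I=L^2(I,\C^N)$.
We abbreviate $P_+=P_{(0,\infty)}$, $P_t=P_{(0,t)}$, $K=K_{(0,\infty)}$, and $K_t=K_{(0,t)}$.
A \textit{symbol} is a measurable function $\Phi$ from $\R$ to the projections of $M_N(\C)$.
The Fourier multiplier $C=C_\Phi$, defined by $\widehat{Cf}=\Phi\hat f$, is a projection commuting with translations.
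The symbol is \textit{admissible} if $(1-P_+)CP_+$ is Hilbert--Schmidt.

Let $\Phi$ be admissible, and let $A=P_+CP_+\in B(K)$.
We regard $\fA(K)$ as acting on the GNS space of $\omega_A$, with cyclic vector $\Omega$, and we set $\cM=\fA(K)''$ and $\omega=\inpr{\cdot\,\Omega}{\Omega}$.
As $\tr(A-A^2)<\infty$, the algebra $\cM$ is a type I factor \cite{PS}.
The \textit{Toeplitz CAR flow} $\alpha=\alpha^\Phi$ is the $E_0$-semigroup of $\cM$ with $\alpha_t(a(f))=a(S_tf)$, where $S_t$ is the right shift on $K$ (see \cite[Chapter 13]{Arv}).
It preserves $\omega$. We denote its product system by $\cE=\cE_\Phi$.

For any symbol, we define
$$D(t)=D_\Phi(t)=\|(1-P_t)CP_t\|_\HS^2=\frac12\|[C,P_t]\|_\HS^2.$$
After Fourier transform, $[C,P_t]$ has the kernel
$$\frac{\Phi(p)-\Phi(q)}{2\pi}\int_0^te^{-i(p-q)x}dx.$$
This gives the formula stated in the introduction (compare the end of \cite[Section 4]{IS}):
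\begin{equation}\label{D}
D(t)=\frac{1}{2\pi^2}\int_{\R^2}\|\Phi(p)-\Phi(q)\|_\HS^2\frac{\sin^2(t(p-q)/2)}{(p-q)^2}dpdq.
\end{equation}
If $\Phi$ is admissible, then $D(t)$ is finite, because $[C,P_t]$ is the difference of $[C,P_+]$ and a translate of it.
Conversely, $\Phi$ is admissible if $D$ is bounded, because $P_t\to P_+$ strongly as $t\to\infty$ and the Hilbert--Schmidt norm is lower semicontinuous.
Since $\sin^2x\geq x^2/2$ for $|x|\leq1$, we also have
\begin{equation}\label{lower}
D(t)\geq\frac{t^2}{16\pi^2}\int_{-1/t}^{1/t}\int_{-1/t}^{1/t}\|\Phi(p)-\Phi(q)\|_\HS^2dpdq.
\end{equation}

\subsection{Gauge transformations and vacuum projections}
We fix an admissible symbol.
The gauge automorphisms $a(f)\mapsto e^{i\lambda}a(f)$ preserve $\omega$, so they extend to a continuous automorphism group $\{\beta_\lambda\}_{\lambda\in\R}$ of $\cM$.
It commutes with $\alpha$, and hence acts unitarily on each $\cE(t)$.
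Wigner's theorem gives a strongly continuous unitary group $\{G_\lambda\}$ in $\cM$ with $\beta_\lambda=\Ad G_\lambda$.
Let $R$ be a self-adjoint unitary proportional to $G_\pi$.
An element of $\cM$ is even (of degree 0) if it commutes with $R$, and odd (of degree 1) if it anticommutes with $R$.
Thus $R$ and all the $G_\lambda$ are even.

Even elements of $\fA(K_t)$ belong to $\cB_t$ by the CAR.
Similarly, since an even $X\in\cM$ is a weak limit of even polynomials,
\begin{equation}\label{even}
\alpha_t(X)\ \text{commutes with}\ \fA(K_t)\ \text{for every even}\ X\in\cM.
\end{equation}
The following is a form of the usual Klein twist.

\begin{lemma}\label{irreducible}
There is an irreducible representation $\sigma_t$ of $\fA(K_t)$ on $\cE(t)$ such that $\sigma_t(x)T=xTR^d$ whenever $x$ has degree $d$.
\end{lemma}

\begin{proof}
By (\ref{even}), the operators $c(f)=a(f)\alpha_t(R)$, $f\in K_t$, satisfy the CAR.
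Both $a(f)$ and $\alpha_t(R)$ anticommute with $a(g)$ and $a(g)^*$ for $g\in S_tK$, so $c(f)\in\cB_t$.
As $c(f)T=a(f)TR$, setting $\sigma_t(a(f))=c(f)$ gives a representation with the stated formula.
The $c(f)$ and $\alpha_t(\cM)$ together generate $\cM$.
Therefore only the scalars in $\cB_t$ commute with the range of $\sigma_t$.
\end{proof}

For a projection $Q\leq P_t$, let $e(Q)\in\cM$ be the projection onto the joint kernel of the operators $a(f)$, $f\in QK_t$, and $a(g)^*$, $g\in(P_t-Q)K_t$.

\begin{lemma}\label{vacuum}
The projection $e(Q)$ is even, belongs to $\cB_t$, and has rank at most one on $\cE(t)$.
A normalized vector in $e(Q)\cE(t)$ induces the state $\omega_Q$ of $\fA(K_t)$ in the representation $\sigma_t$. Moreover,
$$\omega(1-e(Q))\leq\|CP_t-Q\|_\HS^2.$$
\end{lemma}

\begin{proof}
Take orthonormal bases $\{f_j\}$ of $QK_t$ and $\{g_k\}$ of $(P_t-Q)K_t$.
Then $1-e(Q)$ is the supremum of the commuting even projections $a(f_j)^*a(f_j)$ and $a(g_k)a(g_k)^*$.
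So $e(Q)$ is even and lies in $\cB_t$, and
$$\omega(1-e(Q))\leq\sum_j\|(1-C)f_j\|^2+\sum_k\|Cg_k\|^2=\|CP_t-Q\|_\HS^2.$$
A normalized vector in $e(Q)\cE(t)$ is annihilated by all $\sigma_t(a(f_j))$ and $\sigma_t(a(g_k)^*)$.
By normal ordering, these relations force its state to be $\omega_Q$.
In an irreducible representation, two vectors with the same state are proportional, which gives the bound on the rank.
\end{proof}

\section{Factorizable vectors for Toeplitz CAR flows}
In this section we compute the invariant of Subsection \ref{product systems}.

\begin{theorem}\label{criterion}
Let $\Phi$ be an admissible symbol, and let $\tau=\{t_n\}_{n=1}^\infty$ be a partition.
Then $\cE_\Phi$ has a $\tau$-factorizable vector if and only if
$$\sum_{n=1}^\infty D_\Phi(t_n)<\infty.$$
\end{theorem}

\begin{proof}[Proof of sufficiency]
Let $A_n=P_{t_n}CP_{t_n}$, let $Q_n$ be its spectral projection for $[1/2,1]$, and let $e_n=e(Q_n)\in\cB_{t_n}$.
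We have $(A_n-Q_n)^2\leq A_n-A_n^2$ and $\tr(A_n-A_n^2)=D(t_n)$. So Lemma \ref{vacuum} gives
$$\omega(1-e_n)\leq D(t_n)+\|A_n-Q_n\|_\HS^2\leq2D(t_n).$$
Choose $k$ with $\sum_{n>k}2D(t_n)<1$.
The projections $\alpha_{s_{n-1}-s_k}(e_n)$, $n>k$, commute, and their product $e\in\cB_{s-s_k}$ satisfies $\omega(1-e)<1$.
Thus there is a non-zero $\eta\in e\,\cE(s-s_k)$.
For every $m>k$, it is fixed by $e_{k+1}\otimes\cdots\otimes e_m\otimes1$, and each $e_n$ has rank at most one.
Hence $\xi_1\cdots\xi_k\eta$ is $\tau$-factorizable for any non-zero $\xi_n\in\cE(t_n)$, $n\leq k$.
\end{proof}

The converse depends on the next lemma, in which $A$ could be any positive contraction of $K$.

\begin{lemma}\label{variance}
Let $\zeta=x\Omega$, where $x$ is a polynomial.
There is a constant $c_\zeta$ with the following property.
If $P\in B(K)$ is a projection, $|z|=1$, and $u$ is a unitary satisfying
$$ua(f)u^*=a(zPf+(1_K-P)f),\quad\forall f\in K,$$
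then
$$|1-z|\,|\inpr{u\zeta}{\zeta}|\,\|(1_K-P)AP\|_\HS\leq c_\zeta.$$
\end{lemma}

\begin{proof}
For a finite rank operator $Z=\sum_i\inpr{\cdot}{g_i}f_i$ on $K$, we set
$$b(Z)=\sum_ia(f_i)a(g_i)^*-\tr(AZ)1.$$
Then $b(Z)^*=b(Z^*)$, and (\ref{four}) gives
$$\|b(Z)\Omega\|^2=\tr(AZ^*(1-A)Z)\leq\|Z\|_\HS^2.$$
The commutators $[b(Z),a(h)]=a(Zh)$ and $[b(Z),a(h)^*]=-a(Z^*h)^*$ have norm at most $\|Z\|_\HS\|h\|$.
Writing $b(Z)\zeta=[b(Z),x]\Omega+xb(Z)\Omega$, we obtain a constant $c$, depending only on $x$, such that
$$\|b(Z)\zeta\|\leq c\|Z\|_\HS\quad\text{for all finite rank }Z.$$

Now suppose $Z=PZ(1_K-P)$.
We may take $f_i\in PK$ and $g_i\perp PK$, so $\Ad u$ multiplies $\sum_ia(f_i)a(g_i)^*$ by $z$. That is,
$$(z-1)\tr(AZ)u=ub(Z)-zb(Z)u.$$
Taking the expectation in $\zeta$, we get
$$|1-z|\,|\tr(AZ)|\,|\inpr{u\zeta}{\zeta}|\leq\|\zeta\|\big(\|b(Z)\zeta\|+\|b(Z^*)\zeta\|\big)\leq2c\|\zeta\|\|Z\|_\HS.$$
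The supremum of $|\tr(AZ)|$ over these $Z$ with $\|Z\|_\HS\leq1$ is $\|(1_K-P)AP\|_\HS$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{criterion}]
Let $\xi\in\cE(s)$ be a normalized $\tau$-factorizable vector.
By continuity, we can fix $0<\lambda<2\pi$ with
$$\delta:=|\inpr{\beta_\lambda(\xi)}{\xi}|>0.$$
Set $z=e^{i\lambda}$ and $v_t=G_\lambda\alpha_t(G_\lambda^*)$.
By (\ref{even}), $\Ad v_t$ multiplies $a(f)$ by $z$ for $f\in K_t$, and fixes $a(f)$ for $f\in S_tK$.
Thus $v_t$ is an even unitary in $\cB_t$, and $v_tT=G_\lambda TG_\lambda^*=\beta_\lambda(T)$ for $T\in\cE(t)$.
For a finite set $F$ of positive integers, let
$$u_F=\prod_{n\in F}\alpha_{s_{n-1}}(v_{t_n}),\qquad P_F=\sum_{n\in F}P_{I_n}.$$
By (\ref{even}) again, $u_F$ satisfies the hypothesis of Lemma \ref{variance} with $P=P_F$.

Take $m\geq\max F$, and factorize $\xi$ as in (\ref{factor}) with normalized factors. Then
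$$\inpr{u_F\xi}{\xi}=\prod_{n\in F}\inpr{\beta_\lambda(\xi_n)}{\xi_n},\qquad
\inpr{\beta_\lambda(\xi)}{\xi}=\inpr{\beta_\lambda(\eta)}{\eta}\prod_{n=1}^m\inpr{\beta_\lambda(\xi_n)}{\xi_n}.$$
All the factors have modulus at most one, so $|\inpr{u_F\xi}{\xi}|\geq\delta$ for every $F$.
The vector $\xi\Omega$ is normalized, and $\inpr{u_F\xi\Omega}{\xi\Omega}=\inpr{u_F\xi}{\xi}$.
Choose a polynomial $x$ such that $\zeta=x\Omega$ is normalized and $\|\zeta-\xi\Omega\|\leq\delta/4$.
Then $|\inpr{u_F\zeta}{\zeta}|\geq\delta/2$, and Lemma \ref{variance} gives a constant $L$, independent of $F$, with
\begin{equation}\label{uniform}
\|(P_+-P_F)CP_F\|_\HS^2\leq L.
\end{equation}

We fix $m$ and average (\ref{uniform}) over all subsets $F$ of $\{1,\ldots,m\}$.
With $I_0=(s_m,\infty)$, the left-hand side is the sum of $\|P_{I_k}CP_{I_n}\|_\HS^2$ over $n\in F$ and $k\in\{0,\ldots,m\}\setminus F$.
Each pair with $1\leq n\leq m$ and $k\neq n$ occurs for at least a quarter of the subsets. Hence
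$$\sum_{n=1}^m\|(P_+-P_{I_n})CP_{I_n}\|_\HS^2\leq4L.$$
Translation invariance gives $D(t_n)=\|(1-P_{I_n})CP_{I_n}\|_\HS^2$, and so
$$\sum_{n=1}^mD(t_n)\leq4L+\|(1-P_+)CP_+\|_\HS^2$$
for every $m$.
\end{proof}

\begin{remark}
By \cite[Lemma 4.3, Theorem 4.1]{AW}, a $\tau$-factorizable vector exists exactly when the factors $\alpha_{s_{n-1}}(\cB_{t_n})$ generate a complete atomic Boolean algebra of type I factors.
So the sufficient condition for this property in \cite[Theorem 4.1,(i)]{IS} is also necessary.
We do not use this reformulation.
\end{remark}

\section{A dichotomy theorem}
We now prove \cite[Theorem 3.2]{IS}.
When $\Phi$ has a limit at infinity, the implication from (ii) to (iii) goes back to Powers and Arveson \cite[Theorem 13.6.1]{Arv}.

\begin{theorem}[Izumi--Srinivasan]\label{dichotomy}
For an admissible symbol $\Phi$ with values in $M_N(\C)$, the following are equivalent:
\begin{itemize}
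\item[(i)] $\alpha^\Phi$ is of type I$_N$.
\item[(ii)] $\alpha^\Phi$ is spatial.
\item[(iii)] $\int_\R\|\Phi(p)-Q\|_\HS^2dp<\infty$ for some projection $Q\in M_N(\C)$.
\end{itemize}
Consequently, $\alpha^\Phi$ is of type I or of type III.
\end{theorem}

Clearly (i) implies (ii).

\begin{proof}[Proof of (ii) $\Rightarrow$ (iii)]
If $V$ is a unit, then $V_s$ is $\tau$-factorizable for every partition $\tau$ with sum $s$.
So $\sum_nD(t_n)<\infty$ for every partition, by Theorem \ref{criterion}.
This implies
$$\liminf_{t\to0}\frac{D(t)}{t}<\infty.$$
Otherwise, we could choose $0<r_k\leq2^{-k}$ with $D(r_k)\geq2^kr_k$, and form a sequence by repeating each $r_k$ exactly $\lceil2^{-k}/r_k\rceil$ times.
The $k$-th block would contribute at most $2^{1-k}$ to $\sum_nt_n$, and at least $1$ to $\sum_nD(t_n)$.

We can therefore find a constant $L$ and $\varepsilon_j\to0$ with $D(\varepsilon_j)\leq L\varepsilon_j$.
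Averaging over $q$ in (\ref{lower}), we find $q_j\in\R$ with
$$\int_{-1/\varepsilon_j}^{1/\varepsilon_j}\|\Phi(p)-\Phi(q_j)\|_\HS^2dp\leq8\pi^2L.$$
A subsequence of $\{\Phi(q_j)\}$ converges to a projection $Q$, and Fatou's lemma gives (iii).
\end{proof}

\begin{proof}[Proof of (iii) $\Rightarrow$ (i)]
We regard $Q$ as a multiplication operator, and set $e_t=e(QP_t)\in\cB_t$.
By definition, $e_{s+t}=e_s\alpha_s(e_t)$.
Lemma \ref{vacuum} and the Plancherel theorem give
$$\omega(1-e_t)\leq\|(C-Q)P_t\|_\HS^2=\frac{t}{2\pi}\int_\R\|\Phi(p)-Q\|_\HS^2dp.$$
Hence $e_t$ has rank one on $\cE(t)$ for small $t$, and then for all $t$, since $e_{s+t}$ acts as $e_s\otimes e_t$.
The map $t\mapsto e_t$ is decreasing, hence Borel.
Thus the lines $e_t\cE(t)$ form a product system, and (b) provides a unit $V$ with normalized $V_t\in e_t\cE(t)$.
Since $e_t$ is even, $\beta_\pi(V_t)=\pm V_t$. So $V_t=V_{t/2}^2$ is even.

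By Lemmas \ref{irreducible} and \ref{vacuum}, the triple $(\cE(t),\sigma_t,V_t)$ is a GNS triple for the state $\omega_{QP_t}$ of $\fA(K_t)$.
If $x\in\fA(K_s)$ and $y\in\fA(K_t)$ have degrees $d$ and $d'$, then
\begin{align*}
(\sigma_s(x)V_s)(\sigma_t(y)V_t)&=xV_sR^dyV_tR^{d'}\\
&=(-1)^{dd'}x\alpha_s(y)V_{s+t}R^{d+d'}=\sigma_{s+t}(\alpha_s(y)x)V_{s+t}.
\end{align*}
Neither the state nor this multiplication rule depends on $\Phi$.
Let $\sigma_t'$ and $V_t'$ be the corresponding objects for the constant symbol $Q$.
Then $\sigma_t(x)V_t\mapsto\sigma'_t(x)V'_t$ defines a multiplicative family of unitaries from $\cE_\Phi(t)$ onto $\cE_Q(t)$.
It is measurable, since it matches the total families of Borel sections obtained by taking for $x$ the monomials in $a(P_tf)$ and $a(P_tf)^*$, $f\in K$.
So $\cE_\Phi$ and $\cE_Q$ are isomorphic.

Finally, we use a basis of $\C^N$ diagonalizing $Q$ to define complex conjugation.
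The automorphism $a(f)\mapsto a((1-Q)f)+a(\overline{Qf})^*$ of $\fA(K)$ commutes with the shifts, and carries $\omega_Q$ to the Fock state $\omega_0$.
Thus $\alpha^Q$ is conjugate to the CAR flow of rank $N$, and (c) finishes the proof.
\end{proof}

\section{Examples}
For $\nu>0$, we set
$$\theta_\nu(p)=(1+p^2)^{-\nu},\qquad
\Phi_\nu(p)=\frac12\begin{pmatrix}1&e^{i\theta_\nu(p)}\\ e^{-i\theta_\nu(p)}&1\end{pmatrix},$$
and we write $D_\nu=D_{\Phi_\nu}$ and $\alpha^\nu=\alpha^{\Phi_\nu}$.
Powers' example is $\alpha^{1/5}$. The following is \cite[Theorem 5.3]{IS}.

\begin{theorem}[Izumi--Srinivasan]\label{uncountable}
Every $\Phi_\nu$ is admissible, and the following hold:
\begin{itemize}
\item[(i)] $\alpha^\nu$ is of type I$_2$ for $\nu>1/4$.
\item[(ii)] $\alpha^\nu$ is of type III for $0<\nu\leq1/4$.
\item[(iii)] The flows $\alpha^\nu$, $0<\nu\leq1/4$, are pairwise non cocycle conjugate.
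\end{itemize}
\end{theorem}

We first estimate $D_\nu$.
Since $\|\Phi_\nu(p)-\Phi_\nu(q)\|_\HS^2=2\sin^2((\theta_\nu(p)-\theta_\nu(q))/2)$ and $0<\theta_\nu\leq1$, we have
\begin{equation}\label{compare}
\frac14|\theta_\nu(p)-\theta_\nu(q)|^2\leq\|\Phi_\nu(p)-\Phi_\nu(q)\|_\HS^2\leq\frac12|\theta_\nu(p)-\theta_\nu(q)|^2.
\end{equation}

\begin{lemma}\label{order}
Let $0<\mu\leq\nu$ and $\mu<1/4$.
Then $D_\nu$ is bounded, and there are constants $c,c'>0$ such that for all small $t>0$,
$$ct^{4\nu}\leq D_\nu(t)\leq c't^{4\mu}.$$
\end{lemma}

\begin{proof}
The function $\theta_\nu$ is even, and $|\theta_\nu'(p)|\leq2\nu p^{-2\mu-1}$ for $p>0$. Hence
$$|\theta_\nu(p)-\theta_\nu(q)|\leq\frac{\nu}{\mu}\big||p|^{-2\mu}-|q|^{-2\mu}\big|.$$
By scaling, $g(r):=\int_\R|\theta_\nu(q+r)-\theta_\nu(q)|^2dq$ satisfies
$$g(r)\leq\frac{\nu^2}{\mu^2}|r|^{1-4\mu}\int_\R\big||q+1|^{-2\mu}-|q|^{-2\mu}\big|^2dq,$$
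where the integral is finite because $0<4\mu<1$.
We also have $g(r)\leq r^2\|\theta_\nu'\|_{L^2}^2$.
By (\ref{D}) and (\ref{compare}),
$$D_\nu(t)\leq\frac{1}{4\pi^2}\int_\R\frac{g(r)}{r^2}\sin^2\frac{tr}{2}dr.$$
The two estimates of $g$ show that $g(r)/r^2$ is integrable, so $D_\nu$ is bounded.
The first estimate and the substitution $r\mapsto r/t$ give $D_\nu(t)\leq c't^{4\mu}$.

For the lower bound, we substitute $p=x/t$ and $q=y/t$ in (\ref{lower}), and use (\ref{compare}):
$$D_\nu(t)\geq\frac{t^{4\nu}}{64\pi^2}\int_{-1}^1\int_{-1}^1\big|(t^2+x^2)^{-\nu}-(t^2+y^2)^{-\nu}\big|^2dxdy.$$
By Fatou's lemma, the double integral stays bounded away from zero as $t\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uncountable}]
The symbol $\Phi_\nu$ is admissible because $D_\nu$ is bounded.
The only candidate for $Q$ in Theorem \ref{dichotomy},(iii) is $\lim_{|q|\to\infty}\Phi_\nu(q)$.
Letting $q\to\infty$ in (\ref{compare}), we see that this condition holds exactly when $\theta_\nu\in L^2(\R)$, that is, when $\nu>1/4$.
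This proves (i) and (ii).

Let $0<\nu_1<\nu_2\leq1/4$, and choose $\nu_1<\mu<\nu_2$.
Since $4\nu_1<1$, the numbers $t_n=n^{-1/(4\nu_1)}$ form a partition $\tau$.
For large $n$, Lemma \ref{order} gives
$$D_{\nu_1}(t_n)\geq\frac{c}{n},\qquad D_{\nu_2}(t_n)\leq\frac{c'}{n^{\mu/\nu_1}}.$$
By Theorem \ref{criterion}, the product system of $\alpha^{\nu_2}$ has a $\tau$-factorizable vector, and that of $\alpha^{\nu_1}$ has none.
This proves (iii).
\end{proof}

\end{document}
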